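\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title[Finite dimensionality of integrable deformations]{A short proof of the
finite dimensionality of integrable deformations of convex billiard tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Kaloshin proved that the deformations of a strictly convex billiard
table which keep it integrable near the boundary are tangent to a space of
finite dimension. We give a short self-contained proof. It compares the sum of
a function over a periodic orbit with a Riemann sum, and then applies
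Parseval's identity.
\end{abstract}

\maketitle

\section{Introduction}

In a billiard, a particle travels along straight segments in a planar domain
$\Omega$ and bounces off $\partial\Omega$ at equal angles. Throughout, $\Omega$
is bounded and \emph{strictly convex}, meaning that $\partial\Omega$ has
positive curvature. The billiard map sends each collision, recorded by its
position and angle, to the next one. It is a twist map of a cylinder; see
\cite{SIB04} for background.

A \emph{caustic} is a smooth closed convex curve in $\Omega$ whose tangent lines
are reflected to tangent lines. Its positively oriented tangents form an
invariant curve of the billiard map, and so it has a rotation number. According
to the Birkhoff conjecture \cite{POR50}, ellipses are the only tables with a
collar foliated by caustics. Work on this question includes 1) Bialy's theorem
\cite{BIA93} that a foliation of the whole cylinder by non-contractible
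invariant curves forces a disk; 2) the theorem of Bialy and Mironov \cite{BM22}
on centrally symmetric tables; 3) rigidity theorems for tables close to ellipses
\cite{ADK16,HKS18,KS18,KOV21,HUA26}; and 4) the recent preprints
\cite{OAI26a,OAI26b}, which announce the conjecture for smooth tables that are
continuously foliated near the boundary. None of these results is used below.

We are concerned with tables of finite smoothness, not assumed close to an
ellipse, under the following hypothesis.

\begin{definition}
(i) An \emph{integrable rational caustic} is a caustic such that every point of
its invariant curve is periodic.

(ii) For an integer $q_0\geqslant2$, a table is \emph{$q_0$-rationally
integrable} if each rational number in $(0,1/q_0)$ is the rotation number of an
integrable rational caustic.
\end{definition}

A \emph{smooth deformation} $\{\Omega_t\}_{|t|\leqslant1}$ is a family of
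strictly convex domains with regular parametrizations $\Gamma(t,\cdot)$ of their
boundaries, such that $t\mapsto\Gamma(t,\cdot)$ is a $C^1$ path in
$C^r(\T,\R^2)$, where $\T=\R/\mathbb Z$. Its tangent vector at $\Omega_0$ is the
\emph{deformation function}
\[
n=\langle\partial_t\Gamma(0,\cdot),N\rangle ,
\]
where $N$ is the outward unit normal of $\partial\Omega_0$. We give a new proof
of the main theorem of \cite{HK19}.

\begin{theorem}[Huang--Kaloshin]\label{thm:conclusion}
Suppose that $\Omega_0$ is a strictly convex, $q_*$-rationally integrable domain
of class $C^r$, $r\geqslant8$. Then there are an integer $q_0\geqslant q_*$ and
a family $\mathcal T(\Omega_0)$ of strictly convex $C^r$ domains, containing
$\Omega_0$ and of dimension $d=2q_0+1$, with the following property. Every smooth
deformation $\{\Omega_t\}$ consisting of $q_0$-rationally integrable domains is
tangent to $\mathcal T(\Omega_0)$ at $\Omega_0$.
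\end{theorem}

\begin{remark}
As in \cite{HK19}, only the rotation numbers $1/q$ are used, and the starting
point is that the sums of $n\sin\varphi$ over the orbits on a caustic are
constant, $\varphi$ being the angle of reflection. The proof in \cite{HK19} goes
on to differentiate these sums, using expansions of the orbits from \cite{DKW17}
with $C^1$ remainders of order $q^{-4}$. It then inverts an infinite matrix by
estimating its entries, which are oscillatory integrals. The analogous theorem
for symplectic billiards \cite{FSV24} also rests on inverting an operator.

Here the sums are integrated instead. If $\nu$ denotes $n$ times a fixed weight,
this gives directly
\[
|\hat\nu(q)|\leqslant \mathrm{const}\cdot q^{-2}\,\|\nu\|_{H^1},
\]
and Parseval's identity finishes the proof. We only need to locate the orbits up
to $O(q^{-2})$. We need no information on how they depend on the initial point.
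\end{remark}

\begin{remark}
The closest earlier argument is that of Avila, De Simoi and Kaloshin
\cite{ADK16}; see also \cite{HKS18,KS18}. From the action-angle coordinates of
an ellipse they build deformed Fourier modes lying within $O(1/q)$ of the usual
ones, and they use the convergence of $\sum q^{-2}$. Our last step borrows this
idea. Working with the $H^1$ norm is what lets us dispense with the modes and
the action-angle coordinates. The preparatory statements,
Lemma~\ref{lem:max}, Proposition~\ref{prop:constant} and
Lemma~\ref{lem:orbits}, are essentially known. We indicate their origin and
prove them in full.
\end{remark}

\section{Conditions imposed by the caustics}

Let $\gamma:\R\to\R^2$ be a regular, counterclockwise, $1$-periodic
parametrization of the boundary of a strictly convex domain. For
$a\leqslant b\leqslant a+1$ put $\ell(a,b)=|\gamma(b)-\gamma(a)|$. When
$a<b<a+1$, let $\varphi_-(a,b)$ and $\varphi_+(a,b)$ in $(0,\pi)$ be the angles
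that the oriented chord makes with $\gamma'(a)$ and with $\gamma'(b)$. Then
\begin{equation}\label{eq:generating}
\partial_a\ell=-|\gamma'(a)|\cos\varphi_-,\qquad
\partial_b\ell=|\gamma'(b)|\cos\varphi_+ .
\end{equation}
By convexity, $\varphi_-$ is strictly increasing in $b$ and $\varphi_+$ is
strictly decreasing in $a$.

By a \emph{$q$-gon} we mean a sequence
$X=(x_0\leqslant x_1\leqslant\dots\leqslant x_q=x_0+1)$, extended by
$x_{k+q}=x_k+1$. Its perimeter is $P(X)=\sum_{k=0}^{q-1}\ell(x_k,x_{k+1})$. It is
a \emph{$1/q$-orbit} if the inequalities are strict and
$\varphi_+(x_{k-1},x_k)=\varphi_-(x_k,x_{k+1})$ for all $k$. This common angle is
denoted by $\varphi_k$.

A caustic defines an increasing homeomorphism $g$ of $\R$, with $a<g(a)<a+1$ and
$g(a+1)=g(a)+1$, by following the positively oriented tangent from $\gamma(a)$
to $\gamma(g(a))$. If the caustic is integrable with rotation number $1/q$, then
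$g^q(x)=x+1$, and $x_k=g^k(x)$ is a $1/q$-orbit for every $x$. We call these the
\emph{orbits on the caustic}. The next lemma is the classical Weierstrass
argument for invariant graphs (compare \cite{SIB04}).

\begin{lemma}\label{lem:max}
If there is an integrable caustic of rotation number $1/q$, then the $q$-gons of
maximal perimeter are exactly the orbits on it.
\end{lemma}

\begin{proof}
Put $\theta(a)=\varphi_-(a,g(a))=\varphi_+(g^{-1}(a),a)$ and
\[
H(a,b)=\ell(a,b)-\int_a^b|\gamma'(u)|\cos\theta(u)\,du .
\]
By \eqref{eq:generating}, $dH$ vanishes on the graph of $g$. Since $g$ is
increasing, this graph is a Lipschitz curve (parametrize it by $a+g(a)$), so $H$
equals a constant $H_0$ on it. Moreover,
\[
\partial_bH=|\gamma'(b)|\big(\cos\varphi_+(a,b)-\cos\varphi_+(g^{-1}(b),b)\big)
\]
has the sign of $g(a)-b$. Hence $H\leqslant H_0$, with equality only when
$b=g(a)$. Summing over the sides of a $q$-gon gives
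$P(X)\leqslant qH_0+\int_0^1|\gamma'|\cos\theta$, with equality exactly when
$x_{k+1}=g(x_k)$ for all $k$.
\end{proof}

Now let $\Omega_0$ be as in Theorem~\ref{thm:conclusion}. For $q>q_*$ and a
function $n$ on $\partial\Omega_0$, define
\[
L_qn(x)=\sum_{k=0}^{q-1}n(x_k)\sin\varphi_k ,
\]
where $(x_k)$ is the orbit with $x_0=x$ on the caustic of rotation number $1/q$.
This is linear in $n$. The following is \cite[Proposition 2.1]{HK19}; compare
\cite{RAM06,DKW17}. The proof below assumes no regularity of the caustics in~$t$.

\begin{proposition}\label{prop:constant}
Let $n$ be the deformation function of a smooth deformation in which each
$\Omega_t$ has an integrable caustic of rotation number $1/q$. Then $L_qn$ is
constant.
\end{proposition}

\begin{proof}
Let $P_t$ be the perimeter for the parametrization $\Gamma(t,\cdot)$, and let
$X,Y$ be two orbits on the caustic of $\Omega_0$. The incoming and outgoing unit
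velocities at $x_k$ differ by $2\sin\varphi_k\,N(x_k)$. Therefore
\[
\partial_tP_t(X)|_{t=0}=2L_qn(x_0),\qquad \partial_tP_t(Y)|_{t=0}=2L_qn(y_0).
\]
Let $X^t$ be the orbit on the caustic of $\Omega_t$ that starts at $x_0$. By
Lemma~\ref{lem:max} it maximizes $P_t$. Since $P_t\to P_0$ uniformly, any limit
point of $X^t$ as $t\to0$ maximizes $P_0$ and starts at $x_0$, so by the same
lemma it is $X$. Thus $X^t\to X$. As $X^t$ maximizes $P_t$ and $Y$ maximizes
$P_0$,
\[
P_t(Y)-P_0(Y)\leqslant P_t(X^t)-P_0(X^t).
\]
Divide by $t>0$ and let $t\to0$. Because $\partial_tP$ is continuous near
$(0,X)$, we get $L_qn(y_0)\leqslant L_qn(x_0)$. Now exchange $X$ and $Y$.
\end{proof}

Let $s$ be arc length and $\rho$ the radius of curvature of $\partial\Omega_0$.
After a homothety we may assume that $\int_{\partial\Omega_0}\rho^{-2/3}ds=1$.
From here on, $\gamma$ is the \emph{Lazutkin parametrization} \cite{LAZ73} of
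$\partial\Omega_0$, defined by $dx=\rho^{-2/3}ds$. It is $1$-periodic and of
class $C^{r-1}$, and $|\gamma'|=\rho^{2/3}$. We put
\[
\mu=\tfrac12\rho^{-1/3},\qquad
\hat\nu(j)=\int_0^1\nu(x)e^{-2\pi ijx}\,dx .
\]
In this parameter the $1/q$-orbits are almost equally spaced. This is a
consequence of Lazutkin's normal form, and sharper versions are in \cite{DKW17}.

\begin{lemma}\label{lem:orbits}
There is a constant $C=C(\Omega_0)$ such that, for all $q\geqslant2$, every
$1/q$-orbit satisfies
\[
\Big|x_k-x_0-\frac kq\Big|\leqslant\frac C{q^2},\qquad
\Big|\frac{\sin\varphi_k}{\mu(x_k)}-\frac1q\Big|\leqslant\frac C{q^3},
\qquad 0\leqslant k<q .
\]
\end{lemma}

Theorem~\ref{thm:conclusion} reduces to a uniqueness statement.

\begin{theorem}\label{thm:main}
Let $q_0\geqslant q_*$ be an integer with $q_0>72\pi^2C^2$, and let
$n\in C^1(\T,\R)$. Suppose that $L_qn$ is constant for each $q>q_0$, and that
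$\nu=\mu n$ satisfies $\hat\nu(j)=0$ for $|j|\leqslant q_0$. Then $n=0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:conclusion}]
Take $q_0$ as in Theorem~\ref{thm:main}. Let $\mathcal V$ be the linear span of
the deformation functions of all $q_0$-rationally integrable deformations of
$\Omega_0$. By Proposition~\ref{prop:constant} and linearity, $L_qn$ is constant
for all $n\in\mathcal V$ and $q>q_0$. By Theorem~\ref{thm:main}, the $2q_0+1$
real linear conditions $\widehat{\mu n}(j)=0$, $|j|\leqslant q_0$, have only the
zero solution in $\mathcal V$. So $\dim\mathcal V\leqslant 2q_0+1=d$.

Each element of $\mathcal V$ is the normal component of a $C^r$ vector field
along $\partial\Omega_0$. Choose such fields $V_1,\dots,V_d$ whose normal
components are independent and span a space containing $\mathcal V$. For small
$u\in\R^d$, the curves $\{z+\sum u_iV_i(z):z\in\partial\Omega_0\}$ bound strictly
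convex $C^r$ domains. These form the required family $\mathcal T(\Omega_0)$.
\end{proof}

It remains to prove Lemma~\ref{lem:orbits}, which is done in
Section~\ref{sec:orbits}, and Theorem~\ref{thm:main}, which is done in
Section~\ref{sec:proof}.

\section{Estimates for chords and periodic orbits}\label{sec:orbits}

In this section the constants in $O(\cdot)$ depend only on $\Omega_0$. For a
chord with endpoints $a<b<a+1$ put
\[
h=b-a,\qquad y_-=4\rho(a)^{1/3}\sin\frac{\varphi_-}2,\qquad
y_+=4\rho(b)^{1/3}\sin\frac{\varphi_+}2 .
\]
The following form of Lazutkin's estimates comes from the parity of the
generating function ``arc minus chord'' (compare \cite{MM82}).

\begin{lemma}\label{lem:chord}
For every chord, $y_\pm^{-2}=h^{-2}+O(1)$ and $y_+^{-2}-y_-^{-2}=O(h)$.
\end{lemma}

\begin{proof}
With $m=(a+b)/2$, the length of the arc minus the length of the chord is
\[
D(m,h)=h\int_{-1/2}^{1/2}|\gamma'(m+uh)|\,du
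-h\,\bigg|\int_{-1/2}^{1/2}\gamma'(m+uh)\,du\bigg| .
\]
For $|h|<1$ the vector integral does not vanish. So this formula defines a
function that is odd in $h$ and of class $C^{r-2}\subset C^6$. An arc of length
$\sigma$ exceeds its chord by $\sigma^3/(24\rho^2)+O(\sigma^4)$, and here
$\sigma=\rho^{2/3}h+O(h^2)$. Hence $D=h^3/24+O(h^4)$. Together with oddness, this
shows that $D-h^3/24$ and its first four $h$-derivatives vanish at $h=0$ for all
$m$. Taylor's formula in $h$, applied to the first partial derivatives of
$D-h^3/24$, gives for $|h|\leqslant1/2$
\[
\partial_hD=h^2/8+O(h^4),\qquad \partial_mD=O(h^5).
\]
On the other hand, by \eqref{eq:generating},
\[
\partial_hD+\tfrac12\partial_mD=\partial_bD
=\rho(b)^{2/3}(1-\cos\varphi_+)=y_+^2/8,
\]
and likewise $\partial_hD-\frac12\partial_mD=-\partial_aD=y_-^2/8$. Therefore
\[
y_\pm^2=h^2+O(h^4),\qquad y_+^2-y_-^2=O(h^5).
\]
This proves the lemma for $h$ below some $h_*>0$. For $h\geqslant h_*$ the angles
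$\varphi_\pm$ are bounded away from zero, so $h^{-2}$ and $y_\pm^{-2}$ are
bounded and there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:orbits}]
Put $h_k=x_{k+1}-x_k$ and $y_k=4\rho(x_k)^{1/3}\sin(\varphi_k/2)$. By
Lemma~\ref{lem:chord},
\[
y_{k+1}^{-2}-y_k^{-2}=O(h_k),\qquad y_k^{-2}=h_k^{-2}+O(1).
\]
Since $h_0+\dots+h_{q-1}=1$, all the numbers $y_k^{-2}$ and $h_k^{-2}$ lie in one
interval of length $O(1)$. This interval contains $q^2$, because
$\min h_k\leqslant1/q\leqslant\max h_k$. It follows that
\[
h_k=\frac1q+O(q^{-3}),\qquad y_k=\frac1q+O(q^{-3})
\]
for large $q$. For the remaining $q$ this holds because $h_k$ and $y_k$ are
bounded. Summing the $h_k$ gives the first estimate of the lemma. The second
follows from $\sin\varphi_k/\mu(x_k)=y_k\cos(\varphi_k/2)=y_k+O(y_k^3)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $q>q_0$, let $c$ be the constant value of $L_qn$, and put $\delta=C/q^2$. We
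compare
\[
c=\sum_{k=0}^{q-1}\nu(x_k)\frac{\sin\varphi_k}{\mu(x_k)}
\qquad\text{with}\qquad
A(x)=\frac1q\sum_{k=0}^{q-1}\nu\Big(x+\frac kq\Big),
\]
where $x_0=x$. By Lemma~\ref{lem:orbits}, replacing each weight
$\sin\varphi_k/\mu(x_k)$ by $1/q$ changes the first sum by at most
$\delta\|\nu\|_{L^\infty}$, and $x_k$ is within $\delta$ of $x+k/q$. Thus for
every $x$,
\[
|A(x)-c|\leqslant\delta\|\nu\|_{L^\infty}
+\frac1q\sum_{k=0}^{q-1}\int_{-\delta}^{\delta}
\Big|\nu'\Big(x+\frac kq+u\Big)\Big|\,du .
\]
The orbit no longer appears in this inequality, and we integrate it over
$x\in\T$. Since $\nu$ has mean zero,
$\|\nu\|_{L^\infty}\leqslant\|\nu'\|_{L^1}\leqslant\|\nu'\|_{L^2}$. The $q$-th
Fourier coefficient of $A-c$ is $\hat\nu(q)$. Hence
\[
|\hat\nu(q)|\leqslant\|A-c\|_{L^1}
\leqslant\delta\|\nu\|_{L^\infty}+2\delta\|\nu'\|_{L^1}
\leqslant\frac{3C}{q^2}\|\nu'\|_{L^2}.
\]
This holds for all $q>q_0$, while $\hat\nu(j)=0$ for $|j|\leqslant q_0$. As $\nu$
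is real, Parseval's identity gives
\[
\|\nu'\|_{L^2}^2=8\pi^2\sum_{q>q_0}q^2|\hat\nu(q)|^2
\leqslant72\pi^2C^2\,\|\nu'\|_{L^2}^2\sum_{q>q_0}\frac1{q^2}
\leqslant\frac{72\pi^2C^2}{q_0}\,\|\nu'\|_{L^2}^2 .
\]
By the choice of $q_0$ this forces $\nu'=0$. Since $\nu$ has mean zero, $\nu=0$,
and so $n=0$. \qed

\end{document}
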